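\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cw}{\mathcal{C}_w}
\newcommand{\Kex}{K_{\mathrm{ex}}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\res}{\mathsf{Res}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\og}{\overline{g}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Isolated representations over KLR algebras]
{Isolated irreducible representations \\ over Khovanov-Lauda-Rouquier algebras}
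\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Khovanov-Lauda-Rouquier algebra $R$ of simply-laced finite type
other than $\mathsf{A}_1,\ldots,\mathsf{A}_5,\mathsf{D}_4$ has irreducible
modules $L$ such that $L\circ X$ is reducible for every irreducible module $X$,
except for the frozen modules and their products, which commute with everything.
These modules have positive density: they include all modules whose Lusztig data
lie in a certain open cone. Every module in that cone is imaginary and is prime
up to frozen factors. In the excluded types, no open cone consists of imaginary
modules. The construction works in the category $\Cw$ of any symmetric Kac-Moody
type whose exchange quiver is connected and mutation-infinite. We also prove
that, in all finite classical types of rank $n$, the upper density of real
irreducible modules decays at least exponentially in $n^2$.
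\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Khovanov-Lauda-Rouquier algebras} (\emph{KLR algebras}) $R$ of
\cite{KL09,KL11,R08} categorify the negative half of a quantum group. Their
irreducible graded modules are parametrized by the crystal $B(\infty)$
\cite{LV11}. For finite classical types, Benkart, Kang, Oh and Park \cite{BKOP14}
constructed all of them as heads of induced modules labeled by adapted strings.

Once the irreducible modules are known, the next question is how they multiply.
Two irreducible modules $L$ and $X$ are said to \emph{commute} if the convolution
product $L\circ X$ is irreducible. A module is \emph{real} if it commutes with
itself and \emph{imaginary} otherwise. A nontrivial irreducible module is
\emph{prime} if it is not a product of two nontrivial modules. For symmetric
Cartan data, Kang, Kashiwara, Kim and Oh \cite{KKKO18} proved that cluster
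monomials are classes of real modules. In finite cluster type this answers the
question completely, in the manner envisaged by Hernandez and Leclerc
\cite{HL10}: the primes are the cluster variables, and two of them commute when
they lie in a common cluster.

Much less is known outside the cluster monomials. The first imaginary elements
were found by Leclerc \cite{Lec03}. Further families were given in type
$\mathsf{A}$ by Lapid and M\'inguez \cite{LM18} and by Brito and Chari
\cite{BC23}. Recently, Lee and Park \cite{LP26} produced one-parameter families in
every finite type, and Sakamoto \cite{Sak26} showed that for acyclic cluster
algebras the real modules are exactly the cluster monomials.

In this paper, we determine the commuting partners and the factorizations of all
modules in a set of positive density. The answer is the opposite of the one in
finite cluster type. Recall that the \emph{frozen} modules commute with every
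irreducible module. We call $L$ \emph{isolated} if it is not a product of frozen
modules and commutes with nothing but such products. Our main results are the
following.
\begin{enumerate}
\item[(A)] Let $R$ be symmetric, and let $w$ be a Weyl group element whose
exchange quiver is connected and mutation-infinite. Then there is an open cone of
Lusztig data for which all modules in $\Cw$ are isolated and are prime up to
frozen factors (Theorem \ref{Thm: main}).
\item[(B)] In simply-laced finite type, such a cone exists if and only if the
type is not $\mathsf{A}_1,\ldots,\mathsf{A}_5$ or $\mathsf{D}_4$. In that case
isolated modules have positive density, both over $R$ and over its cyclotomic
quotients $R^{N\lambda}$ for regular $\lambda$ (Corollaries \ref{Cor: ADE} and
\ref{Cor: cyclotomic}).
\item[(C)] There is a constant $\vartheta<1$ such that, in types $\mathsf{A}_n$,
$\mathsf{B}_n$, $\mathsf{C}_n$ and $\mathsf{D}_n$, the real modules have upper
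density at most $\vartheta^{\lfloor (n-1)/8\rfloor^2}$
(Theorem \ref{Thm: classical}).
\end{enumerate}
Thus, in large rank, almost all of the modules constructed in \cite{BKOP14} are
imaginary. Already in type $\mathsf{A}_6$, every lattice point of a cone of full
dimension labels a prime module, and a positive proportion of the irreducible
modules commute with no non-frozen cluster variable.

Two limitations should be stated. We do not settle the conjecture that every real
module is a cluster monomial (see \cite{LP26} for its history). Also, (A) and (B)
are proved only for symmetric types, because they use $R$-matrices between
arbitrary irreducible modules.

We now describe the method. The degree $\de(L,X)$ of the $R$-matrices is bounded
below by the $F$-invariant of Cao \cite{Cao23}; for arbitrary irreducible modules
this inequality is due to Cao, Fujita and Murakami \cite{CFM26}. The
$F$-polynomial of an imaginary module is not known in general. However, the
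Laurent phenomenon forces certain points, depending only on the $g$-vector, into
its Newton polytope. This is the divisibility argument of \cite{BFZ05,LLZ14}. On
two vertices joined by at least three arrows, these points produce the Tits form
of a wild Kronecker quiver, and we work in its fundamental region in the sense of
Kac \cite{Kac80}. Such subquivers were used in \cite{PY23,HY25} to show that
mutation-infinite quivers are neither $g$-dense nor $E$-tame, and \cite{Sak26}
contains modules with $\de(L,L)\neq0$ in the acyclic setting. The new step is to
impose this condition on many pairs of vertices at once. We pass to a seed whose
quiver is a \emph{fork} in the sense of Warkentin \cite{War14}. There a single
choice of signs makes a connected family of Kronecker subquivers imaginary and
covers all vertices but one, and the remaining vertex is controlled by an oriented
triangle.

The paper has four sections. Section 1 recalls the facts on $R$-matrices and
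monoidal seeds that we need. In Section 2, we derive necessary conditions for two
irreducible modules to commute. Section 3 states the main theorems, deduces the
corollaries and gives an example. Section 4 contains the proofs of the two
theorems.

\section{Khovanov-Lauda-Rouquier Algebras and Monoidal Seeds}

\subsection{KLR algebras and $R$-matrices}\

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with
positive root lattice $\mathsf{Q}^+$, and let
$R=\bigoplus_{\beta\in\mathsf{Q}^+}R(\beta)$ be an associated KLR algebra over
$\C$, as in \cite[\S1.2]{BKOP14}. All modules are finite-dimensional and graded,
and we disregard grading shifts. We write
$M\circ N=\mathsf{Ind}(M\boxtimes N)$. The \emph{height} $\hgt(M)$ of an
$R(\beta)$-module is the height of $\beta$. The class of $M$ in the Grothendieck
ring at $q=1$, which is commutative, is denoted by $[M]$.

We call $R$ \emph{symmetric} if $(a_{ij})$ is symmetric and the defining
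polynomials are $\mathcal{Q}_{ij}(u,v)=\pm(u-v)^{-a_{ij}}$ for $i\ne j$. In
simply-laced finite type, every KLR algebra takes this form after its generators
are rescaled, since the Dynkin diagram is a tree. Except in Theorem
\ref{Thm: classical} and Lemma \ref{Lem: Levi}, we assume that $R$ is symmetric.

For irreducible modules $M$ and $N$, there is a nonzero homogeneous homomorphism
$\mathbf{r}_{M,N}\colon M\circ N\to N\circ M$. Its degree is denoted by
$\Lambda(M,N)$, and we set
$$\de(M,N)=\tfrac12\big(\Lambda(M,N)+\Lambda(N,M)\big).$$

\begin{proposition}[{\cite[\S3]{KKKO18}}]\label{Prop: Lambda}
Let $X$, $M$ and $N$ be irreducible modules.
\begin{enumerate}
\item If $S$ is a composition factor of $M\circ N$, then
$\Lambda(X,S)\le\Lambda(X,M)+\Lambda(X,N)$. Equality holds if $S=M\circ N$.
\item If $N$ is real, then $\hd(M\circ N)$ is irreducible. If moreover $X$ is real
and commutes with $N$, then
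$\Lambda(\hd(M\circ N),X)=\Lambda(M,X)+\Lambda(N,X)$.
\end{enumerate}
\end{proposition}

If $M$ and $N$ commute, then $\mathbf{r}_{N,M}\,\mathbf{r}_{M,N}$ is a homogeneous
automorphism of a nonzero finite-dimensional module, so it has degree $0$. Hence,
without any assumption of reality,
\begin{equation}\label{Eq: d zero}
M\circ N\ \text{ is irreducible}\quad\Longrightarrow\quad \de(M,N)=0 .
\end{equation}

\subsection{The category $\Cw$ and $g$-vectors}\

Fix a reduced expression $w=r_{i_1}\cdots r_{i_\ell}$ of a Weyl group element, and
let $\beta_k=r_{i_1}\cdots r_{i_{k-1}}(\alpha_{i_k})$. Let $S_k$ be the cuspidal
$R(\beta_k)$-module. The category $\Cw$ is the smallest full subcategory
containing the $S_k$ and the trivial module that is closed under convolution,
subquotients, extensions and grading shifts. Its irreducible objects are
$$L(\mathbf{c})=\hd\big(S_\ell^{\circ c_\ell}\circ\cdots\circ S_1^{\circ c_1}\big),
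\qquad \mathbf{c}=(c_1,\ldots,c_\ell)\in\Z_{\ge0}^\ell ,$$
and $\mathbf{c}$ is the \emph{Lusztig datum} of $L(\mathbf{c})$. If $R$ is of
finite type and $w=w_0$, then $\Cw$ contains all modules.

Let $K=\{1,\ldots,\ell\}$. Write $k^+$ for the least index larger than $k$ with
$i_{k^+}=i_k$, and let $\Kex$ be the set of $k$ for which $k^+$ exists. The
\emph{exchange quiver} $Q_w$ has vertex set $\Kex$. It has one arrow $k\to k^+$
whenever $k^+\in\Kex$, and $-a_{i_ki_l}$ arrows $l\to k$ whenever $k<l<k^+<l^+$.

By \cite{GLS13,KKKO18}, the Grothendieck ring of $\Cw$ is a cluster algebra whose
initial seed has exchange quiver $Q_w$. Every seed is given by real modules
$\{M_k\}_{k\in K}$ which commute pairwise, together with a matrix
$\tB=(b_{kj})_{k\in K,\,j\in\Kex}$ such that
\begin{equation}\label{Eq: compatible}
\sum_{k\in K}\Lambda(M_i,M_k)\,b_{kj}=2\delta_{ij}\qquad(i\in K,\ j\in\Kex).
\end{equation}
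Our $\tB$ is the negative of the matrix in \cite{KKKO18}. The quiver of the seed
has $b_{ji}$ arrows $j\to i$ when $b_{ji}>0$. By \eqref{Eq: compatible}, the
columns of $\tB$ are linearly independent. Set
$$x_k=[M_k],\qquad \widehat y_j=\prod_{k\in K}x_k^{b_{kj}},\qquad
M^{\mathbf a}=M_1^{\circ a_1}\circ\cdots\circ M_\ell^{\circ a_\ell}
\quad(\mathbf a\in\Z_{\ge0}^K).$$
The modules $M^{\mathbf a}$ are irreducible and pairwise non-isomorphic.

The modules $M_k$ with $k\notin\Kex$ do not depend on the seed. They are the
\emph{frozen} modules, and they commute with every irreducible module in $\Cw$
\cite{KK19,KKOP21}. A \emph{frozen monomial} is a possibly empty product of frozen
modules. We write $[t]_+=\max\{t,0\}$.

\begin{theorem}[{\cite[\S3]{KK19}}]\label{Thm: KK}
Fix a seed, and let $L\in\Cw$ be irreducible.
\begin{enumerate}
\item There are a vector $g(L)\in\Z^K$ and a polynomial $F_L$, with nonnegative
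integer coefficients and constant term $1$, such that
$[L]=x^{g(L)}F_L(\widehat y)$. If all entries of $\mathbf a$ are large, then
$\hd(L\circ M^{\mathbf a})\simeq M^{g(L)+\mathbf a}$.
\item The module $L$ is determined by $g(L)$.
\item Under mutation at $k$, the vector $g=g(L)$ is replaced by $g'$, where
$$g'_k=-g_k,\qquad
g'_j=g_j+[b_{jk}]_+[g_k]_+-[-b_{jk}]_+[-g_k]_+\quad(j\ne k).$$
\item In the initial seed, $g_k(L(\mathbf c))=c_k-c_{k^+}$, where $c_{k^+}=0$ for
$k\notin\Kex$.
\end{enumerate}
\end{theorem}

Let $\og(L)\in\Z^{\Kex}$ be the restriction of $g(L)$ to $\Kex$. If $L_1$ and
$L_2$ commute, then $g(L_1\circ L_2)=g(L_1)+g(L_2)$ by (1), and so Lusztig data
add by (4). By (2), (3) and (4), in any seed we have
\begin{equation}\label{Eq: frozen}
\og(L)=0\quad\Longleftrightarrow\quad L\text{ is a frozen monomial.}
\end{equation}

\section{Newton Polytopes and Commuting Modules}

In this section, we fix a seed of $\Cw$ and obtain conditions on the $g$-vectors
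of two commuting modules. All modules are irreducible objects of $\Cw$. Let
$P(L)\subset\R_{\ge0}^{\Kex}$ be the Newton polytope of $F_L$. It contains $0$.

The following inequality is the bound of the $F$-invariant by the
$\de$-invariant from \cite{CFM26}. We include a proof in our normalization.

\begin{proposition}\label{Prop: F invariant}
For $\nu\in P(L)$ and $\nu'\in P(X)$, we have
$$\de(L,X)\ \ge\ \og(X)\cdot\nu+\og(L)\cdot\nu'.$$
In particular, if $L$ and $X$ commute, then $\og(X)\cdot\nu\le0$ for all
$\nu\in P(L)$.
\end{proposition}

\begin{proof}
Let $\langle\ ,\ \rangle$ be the skew-symmetric form on $\Z^K$ with
$\langle\e_i,\e_k\rangle=\Lambda(M_i,M_k)$. Applying Proposition
\ref{Prop: Lambda} (2) to $\hd(X\circ M^{\mathbf a})\simeq M^{g(X)+\mathbf a}$
gives $\Lambda(X,M_k)=\langle g(X),\e_k\rangle$.

By linearity, we may assume that $\nu$ and $\nu'$ are exponents of $F_L$ and
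$F_X$. Set $\mathbf u=g(L)+\tB\nu$. For large $\mathbf a$, the class
$[L\circ M^{\mathbf a}]$ is a nonnegative combination of classes
$[M^{\mathbf b}]$, and $M^{\mathbf u+\mathbf a}$ is one of its composition
factors. Proposition \ref{Prop: Lambda} (1) yields
$$\langle g(X),\mathbf u+\mathbf a\rangle=\Lambda(X,M^{\mathbf u+\mathbf a})
\le\Lambda(X,L)+\langle g(X),\mathbf a\rangle .$$
By \eqref{Eq: compatible}, this says that
$\Lambda(X,L)\ge\langle g(X),g(L)\rangle+2\,\og(X)\cdot\nu$. Adding the same
inequality with $L$ and $X$ interchanged proves the first assertion. The second
follows from \eqref{Eq: d zero} by taking $\nu'=0$.
\end{proof}

The next lemma produces points of $P(L)$ from $\og(L)$ alone.

\begin{lemma}\label{Lem: forced}
Let $k\in\Kex$, and let $\nu\in P(L)$ satisfy $\nu_k=0$. Set
$$s(\nu)=\Big[-g_k(L)-\sum_{j\in\Kex}b_{kj}\nu_j\Big]_+ .$$
Then $\nu+s(\nu)\e_k\in P(L)$.
\end{lemma}

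\begin{proof}
Suppose first that $\nu$ is an exponent of $F_L$ and that $s=s(\nu)>0$. Then $x_k$
has exponent $-s$ in the monomial $x^{g(L)+\tB\nu}$. The class $[L]$ is a Laurent
polynomial in the cluster obtained by mutation at $k$. Hence the coefficient of
$x_k^{-s}$ in $[L]$ is divisible by $(1+\widehat y_k)^s$ in the ring of Laurent
polynomials in the other variables. That ring is free over
$\Z[\widehat y_k^{\pm1}]$ with a basis of monomials, so the divisibility holds
separately on each coset of $\Z\tB\e_k$. Since $\tB$ is injective and $\nu_k=0$,
the terms of $[L]$ in the coset of $g(L)+\tB\nu$ come from exponents
$\nu+t\e_k$ with $t\ge0$. They form a polynomial in $\widehat y_k$ with nonzero
constant term, whose degree must be at least $s$. By convexity,
$\nu+s\e_k\in P(L)$.

In general, $\nu$ is a convex combination of exponents of $F_L$ whose $k$th entries
are zero. By the first case and the convexity of the function $s$, there is
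$t\ge s(\nu)$ with $\nu+t\e_k\in P(L)$. The assertion follows.
\end{proof}

For an arrow $j\to i$ of multiplicity $m=b_{ji}$, we set
$$v(L)=\big(-g_j(L),\,g_i(L)\big),\qquad
\big((a,b),(a',b')\big)_m=2aa'+2bb'-m(ab'+a'b).$$
This is the symmetrized Tits form of the $m$-Kronecker quiver.

\begin{lemma}\label{Lem: necessary}
Suppose that $L$ and $X$ commute.
\begin{enumerate}
\item We have $g_k(L)\,g_k(X)\ge0$ for all $k\in\Kex$.
\item If $j\to i$ has multiplicity $m$ and $v(L),v(X)\in\R_{\ge0}^2$, then
$(v(L),v(X))_m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g_k(L)<0$, then $-g_k(L)\e_k\in P(L)$ by Lemma \ref{Lem: forced}, so
$g_k(X)\le0$ by Proposition \ref{Prop: F invariant}. By symmetry, this proves (1).

Write $v(L)=(a,b)$ and $v(X)=(a',b')$. Applying Lemma \ref{Lem: forced} at $j$ and
then at $i$, we get $a\e_j+[ma-b]_+\e_i\in P(L)$. Therefore
$$0\ge -aa'+b'[ma-b]_+\ge -aa'+b'(ma-b).$$
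In the same way, $0\ge-aa'+b(ma'-b')$. The sum of these two inequalities is (2).
\end{proof}

\section{Isolated Modules and the Density of Real Modules}

In this section, we state the main theorems and deduce their consequences. The
theorems are proved in Section 4. Throughout, $\og$ refers to the initial seed, so
that $\og(L(\mathbf c))=(c_k-c_{k^+})_{k\in\Kex}$.

\begin{definition}\
\begin{enumerate}
\item An irreducible module $L\in\Cw$ is \emph{isolated} if it is not a frozen
monomial and every irreducible module in $\Cw$ which commutes with $L$ is a frozen
monomial.
\item A connected quiver is \emph{wild} if its mutation class is infinite, or if
it consists of two vertices joined by at least three arrows.
\end{enumerate}
\end{definition}

An isolated module is imaginary. By an \emph{open cone} we mean a nonempty subset
of a real vector space defined by finitely many strict homogeneous linear
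inequalities. Primality of a module in $\Cw$ refers to factorizations in $\Cw$.

\begin{theorem}\label{Thm: main}
Let $R$ be symmetric, and suppose that $Q_w$ is connected and wild. Then there is
an open cone $\cK\subset\R^{\Kex}$ with the following properties.
\begin{enumerate}
\item Every irreducible module $L\in\Cw$ with $\og(L)\in\cK$ is isolated.
\item For each $\gamma\in\cK\cap\Z^{\Kex}$, there is exactly one prime module
$L_\gamma\in\Cw$ with $\og(L_\gamma)=\gamma$. Every irreducible module $L\in\Cw$
with $\og(L)=\gamma$ is the product of $L_\gamma$ and a frozen monomial.
\end{enumerate}
\end{theorem}

Thus the modules $L_\gamma,L_{2\gamma},L_{3\gamma},\ldots$ are all prime and
imaginary, and no two of them commute.

Now let $R$ be of finite type. The \emph{upper density} of a set $\mathcal{A}$ of
irreducible modules is
$$\limsup_{H\to\infty}\
\frac{\#\{L\in\mathcal A\mid \hgt(L)\le H\}}{\#\{L\mid \hgt(L)\le H\}},$$
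and the \emph{lower density} is the corresponding $\liminf$. In the symmetric case
we have $\hgt(L(\mathbf c))=\sum_k c_k\,\hgt(\beta_k)$. Hence the modules whose
Lusztig data lie in a given open cone in $\R_{>0}^\ell$ have positive lower
density.

\begin{corollary}\label{Cor: ADE}
Let $R$ have a connected simply-laced Dynkin diagram of finite type, and let
$w=w_0$. The following are equivalent.
\begin{enumerate}
\item The type is none of $\mathsf{A}_1,\ldots,\mathsf{A}_5,\mathsf{D}_4$.
\item There is an open cone in $\R_{>0}^\ell$ whose lattice points are all Lusztig
data of isolated modules that are prime up to frozen factors.
\item There is an open cone in $\R_{>0}^\ell$ whose lattice points are all Lusztig
data of imaginary modules.
\end{enumerate}
When these conditions hold, the isolated modules which are prime up to frozen
factors have positive lower density.
\end{corollary}

\begin{proof}
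Different reduced expressions of $w_0$ give mutation equivalent seeds, so we may
choose any one of them to test wildness. We use the following consequence of the
classification in \cite{FST12}:
\begin{itemize}
\item[($*$)] a connected quiver with more than ten vertices, which has a full
subquiver mutation equivalent to $\mathsf{E}_6$, is wild.
\end{itemize}
Indeed, a connected mutation-finite quiver with more than ten vertices comes from
a surface. So do its full subquivers, whereas $\mathsf{E}_6$ does not. Recall also
that the triangle product $\mathsf{A}_2\boxtimes\mathsf{A}_3$, for any
orientations, is mutation equivalent to $\mathsf{E}_6$ \cite{Kel13,Sco06}.

Assume (1). In types $\mathsf{D}$ and $\mathsf{E}$, take the expression
$w_0=c^{h/2}$, where $c$ is a bipartite Coxeter element and $h$ is the Coxeter
number. Then $Q_{w_0}$ is the triangle product of the Dynkin quiver with
$\mathsf{A}_{h/2-1}$. In type $\mathsf{A}$, take the expression in
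\S\ref{Sec: classical}, for which $Q_{w_0}$ is a triangular grid. In both cases
$Q_{w_0}$ is connected, has at least $15$ vertices and contains
$\mathsf{A}_2\boxtimes\mathsf{A}_3$. It is therefore wild by ($*$). The linear map
$\mathbf c\mapsto(c_k-c_{k^+})_{k\in\Kex}$ sends $\R_{>0}^\ell$ onto $\R^{\Kex}$,
so (2) follows from Theorem \ref{Thm: main}. Clearly (2) implies (3).

In the six excluded types, the cluster type is finite, $\mathsf{E}_6^{(1,1)}$ or
$\mathsf{E}_8^{(1,1)}$ \cite{GLS06}, and the $g$-vector cones of clusters are
dense in $\R^{\Kex}$ \cite{PY23}. Hence every open cone in $\R_{>0}^\ell$ contains
the Lusztig datum of a module $L$ such that $\og(L)=\og(Y)$ for a cluster monomial
$Y$. By Theorem \ref{Thm: KK} (2), there are frozen monomials $F$ and $F'$ with
$L\circ F\simeq Y\circ F'$. Then $L\circ F$ is real, and hence so is $L$. Thus (3)
fails.
\end{proof}

\begin{corollary}\label{Cor: cyclotomic}
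Assume the conditions of Corollary \ref{Cor: ADE}, and let $\lambda$ be a regular
dominant integral weight. Then there is $\epsilon>0$ such that, for all large $N$,
a proportion at least $\epsilon$ of the irreducible $R^{N\lambda}$-modules are
isolated and prime up to frozen factors, when viewed as $R$-modules.
\end{corollary}

\begin{proof}
An irreducible module $L$ factors through $R^{N\lambda}$ exactly when, for each
$i$, no word of $L$ ends with more than $N\lambda(h_i)$ letters $i$ \cite{LV11}.
This holds if $\hgt(L)\le N$. By Corollary \ref{Cor: ADE}, the number of modules
of the required kind with $\hgt(L)\le N$ is at least a positive multiple of
$N^\ell$ for large $N$. The number of all irreducible $R^{N\lambda}$-modules is
$\dim V(N\lambda)=O(N^\ell)$.
\end{proof}

Our second theorem includes the non-symmetric classical types.

\begin{theorem}\label{Thm: classical}
There is an absolute constant $0<\vartheta<1$ with the following property. For
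every KLR algebra over $\C$ of type $\mathsf{A}_n$, $\mathsf{B}_n$, $\mathsf{C}_n$
or $\mathsf{D}_n$, the real irreducible modules have upper density at most
$\vartheta^{\lfloor(n-1)/8\rfloor^2}$.
\end{theorem}

\begin{example}
Let $I=\{1,2\}$ and $a_{12}=a_{21}=-m$ with $m\ge3$, and let $w=r_1r_2r_1r_2$.
Then $\Kex=\{1,2\}$, and $Q_w$ consists of $m$ arrows $2\to1$. By Lemma
\ref{Lem: Kronecker} below, we may take
$$\cK=\{(b,-a)\mid a,b>0,\ ma>2b,\ mb>2a\}.$$
The prime module with $\og=(b,-a)$ is
$$L(b,0,0,a)=\hd\big(S_4^{\circ a}\circ S_1^{\circ b}\big).$$
In particular, for every $N\ge1$, the module
$\hd(S_4^{\circ N}\circ S_1^{\circ N})$ is prime. The only irreducible modules in
$\Cw$ which commute with it are the products of the frozen modules $M_3$ and
$M_4$.
\end{example}

\section{Proofs of Theorems \ref{Thm: main} and \ref{Thm: classical}}

Both theorems follow from a statement about wild full subquivers, Proposition
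\ref{Prop: wild}. We prove it first for two vertices and then for forks. In this
section, $g$-vectors are taken with respect to the seed under discussion.

\subsection{Wild subquivers}\

Let $V\subset\Kex$. We say that an irreducible module $L\in\Cw$ is
\emph{isolated on $V$} if the following two conditions hold.
\begin{enumerate}
\item[(I1)] If an irreducible module $X\in\Cw$ commutes with $L$, then
$g(X)|_V=0$.
\item[(I2)] If $L\simeq L_1\circ L_2$ in $\Cw$, then $g(L_1)|_V=0$ or
$g(L_2)|_V=0$.
\end{enumerate}

\begin{lemma}\label{Lem: Kronecker}
Let $j\to i$ be an arrow of multiplicity $m\ge3$ in a seed. Suppose that
$v(L)=(a,b)$ satisfies
\begin{equation}\label{Eq: fundamental}
a>0,\qquad b>0,\qquad ma>2b,\qquad mb>2a .
\end{equation}
Then $L$ is isolated on $\{i,j\}$.
\end{lemma}

\begin{proof}
By \eqref{Eq: fundamental}, every nonzero $u=(a',b')\in\R_{\ge0}^2$ satisfies
\begin{equation}\label{Eq: negative}
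(u,v(L))_m=a'(2a-mb)+b'(2b-ma)<0 .
\end{equation}
Let $X$ commute with $L$. Lemma \ref{Lem: necessary} shows that
$v(X)\in\R_{\ge0}^2$ and $(v(X),v(L))_m\ge0$. Hence $v(X)=0$, which proves (I1).

Let $L\simeq L_1\circ L_2$ and $v_t=v(L_t)$ for $t=1,2$. The modules $L_1$ and
$L_2$ are irreducible and commute, and $v_1+v_2=v(L)$. By Lemma
\ref{Lem: necessary}, we have $v_1,v_2\in\R_{\ge0}^2$ and $(v_1,v_2)_m\ge0$.
Suppose that both vectors are nonzero. Then \eqref{Eq: negative} gives
$(v_t,v_t)_m<-(v_1,v_2)_m\le0$ for $t=1,2$. The form has signature $(1,1)$, and
its vectors of negative square form two opposite convex cones, of which only one
meets $\R_{\ge0}^2$. Two vectors in the same cone pair negatively. Thus
$(v_1,v_2)_m<0$, a contradiction.
\end{proof}

A \emph{fork} is a quiver which is not acyclic, has at least two arrows between
any two vertices, and has a vertex $r$ with the following properties. Let $A$ be
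the set of vertices $j$ with $r\to j$, and let $B$ be the set of vertices $i$ with
$i\to r$. Then the full subquivers on $A$ and on $B$ are acyclic, and
\begin{equation}\label{Eq: fork}
b_{ji}>b_{rj}\ge2,\qquad b_{ji}>b_{ir}\ge2\qquad(j\in A,\ i\in B).
\end{equation}
The sets $A$ and $B$ are nonempty, since the quiver is not acyclic.

\begin{theorem}[{\cite[Thm.~3.2]{War14}}]\label{Thm: fork}
Every connected quiver with infinite mutation class is mutation equivalent to a
fork.
\end{theorem}

\begin{lemma}\label{Lem: fork}
Suppose that, in some seed, the full subquiver on $V=A\sqcup B\sqcup\{r\}$ is a
fork. Let $\cK'\subset\R^V$ be the set of all $\gamma$ such that $\gamma_r<0$ and,
for all $j\in A$ and $i\in B$,
\begin{enumerate}
\item[(i)] $(a,b)=(-\gamma_j,\gamma_i)$ satisfies \eqref{Eq: fundamental} with
$m=b_{ji}$,
\item[(ii)] $\gamma_r+b_{rj}\,\gamma_j+(b_{rj}b_{ji}-b_{ir})\,\gamma_i>0$.
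\end{enumerate}
Then $\cK'$ is an open cone, and every $L$ with $g(L)|_V\in\cK'$ is isolated on
$V$.
\end{lemma}

\begin{proof}
Let $\gamma$ be $-1$ on $A\cup\{r\}$ and $1$ on $B$. By \eqref{Eq: fork}, we have
$b_{ji}\ge3$, so (i) holds. The left-hand side of (ii) is
$$b_{rj}(b_{ji}-1)-b_{ir}-1\ \ge\ 2b_{ir}-b_{ir}-1\ >\ 0 .$$
Hence $\cK'$ is nonempty.

Now let $g(L)|_V\in\cK'$. We first prove the following claim.

\smallskip
\emph{Let $Y$ and $X$ commute. Suppose that $g(Y)$ agrees with $g(L)$ on
$A\cup B$ and that $g_r(Y)\ge g_r(L)$. Suppose also that $g(X)$ vanishes on
$A\cup B$ and that $g_r(X)\le0$. Then $g_r(X)=0$.}
\smallskip

Write $g_r(X)=-c$, and choose $j\in A$ and $i\in B$. Apply Lemma
\ref{Lem: forced} to $X$ at the vertices $r$, $j$ and $i$, in this order. The
successive values of $s$ are $c$, $b_{rj}c$ and $(b_{rj}b_{ji}-b_{ir})c$, so
$$\nu=c\,\big(\e_r+b_{rj}\e_j+(b_{rj}b_{ji}-b_{ir})\e_i\big)\in P(X).$$
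If $c>0$, then $\og(Y)\cdot\nu\ge\og(L)\cdot\nu>0$ by (ii). This contradicts
Proposition \ref{Prop: F invariant}, and the claim is proved.

Let $X$ commute with $L$. By (i) and Lemma \ref{Lem: Kronecker}, the vector $g(X)$
vanishes on $A\cup B$. Since $g_r(L)<0$, Lemma \ref{Lem: necessary} (1) gives
$g_r(X)\le0$. The claim with $Y=L$ now yields (I1).

Let $L\simeq L_1\circ L_2$. By Lemma \ref{Lem: Kronecker}, for each pair
$(j,i)\in A\times B$ one of the vectors $g(L_1)$, $g(L_2)$ vanishes at both $j$
and $i$. They do not both vanish at any vertex of $A\cup B$, because $g(L)$ does
not. The complete bipartite graph on $A\sqcup B$ is connected, so the same vector,
say $g(L_2)$, vanishes on all of $A\cup B$. The integers $g_r(L_1)$ and $g_r(L_2)$
have negative sum and nonnegative product. Hence $g_r(L_2)\le0$ and
$g_r(L_1)\ge g_r(L)$. The claim with $Y=L_1$ and $X=L_2$ yields (I2).
\end{proof}

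\begin{proposition}\label{Prop: wild}
Let $\Gamma$ be a wild quiver with vertex set $V$. There is an open cone
$\cK_\Gamma\subset\R^V\setminus\{0\}$, depending only on $\Gamma$, with the
following property. Whenever $\Gamma$ is a full subquiver of the quiver of a seed
of some $\Cw$, every irreducible module $L\in\Cw$ with $g(L)|_V\in\cK_\Gamma$ is
isolated on $V$. In particular, such a module is imaginary.
\end{proposition}

\begin{proof}
If $|V|=2$, this is Lemma \ref{Lem: Kronecker}. Otherwise, by Theorem
\ref{Thm: fork}, there is a sequence of mutations at vertices of $V$ which turns
$\Gamma$ into a fork. Apply the same sequence to the whole seed. By Theorem
\ref{Thm: KK} (3), the restriction of a $g$-vector to $V$ is transformed by a
positively homogeneous piecewise linear homeomorphism $T$ of $\R^V$, which depends
only on $\Gamma$ and the sequence. Since $T(\gamma)=0$ only for $\gamma=0$,
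conditions (I1) and (I2) have the same meaning in the two seeds. By Lemma
\ref{Lem: fork}, we may take for $\cK_\Gamma$ any open cone contained in
$T^{-1}(\cK')$. The last assertion is (I1) with $X=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Take $\cK=\cK_{Q_w}$ and $V=\Kex$ in the initial seed. Assertion (1) follows from
(I1) and \eqref{Eq: frozen}.

Let $\gamma\in\cK\cap\Z^{\Kex}$. There is a unique $\mathbf c\in\Z_{\ge0}^\ell$
such that $c_k-c_{k^+}=\gamma_k$ for $k\in\Kex$ and $\min\{c_k\mid i_k=i\}=0$ for
every letter $i$ of the reduced expression. Set $L_\gamma=L(\mathbf c)$. The
Lusztig data of the frozen monomials are the vectors in $\Z_{\ge0}^\ell$ which are
constant on each set $\{k\mid i_k=i\}$. Since Lusztig data of commuting modules
add, the irreducible modules with $\og=\gamma$ are exactly the products of
$L_\gamma$ with frozen monomials. Hence no such module other than $L_\gamma$ is
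prime. If $L_\gamma\simeq L_1\circ L_2$, then one factor is a frozen monomial by
(I2) and \eqref{Eq: frozen}. It is trivial by the choice of $\mathbf c$. Therefore
$L_\gamma$ is prime.
\end{proof}

\subsection{Finite classical types}\label{Sec: classical}\

We begin with type $\mathsf{A}_n$, using the reduced expression
$w_0=r_{\mathbf s_1}\cdots r_{\mathbf s_n}$ with $\mathbf s_k=(n+1-k,\ldots,n)$, as
in \cite{BKOP14}. Denote by $(k,i)$ the position of the letter $i$ in
$\mathbf s_k$. Then $(k,i)^+=(k+1,i)$ for $k<n$, and the root at the position
$(k,i)$ has height $n+1-i$. The quiver $Q_{w_0}$ has the arrows
$$(k,i)\to(k+1,i),\qquad (k,i+1)\to(k,i),\qquad (k+1,i)\to(k,i+1)$$
whenever both ends belong to $\Kex$.

\begin{lemma}\label{Lem: type A}
There is an absolute constant $0<p<1$ such that, in type $\mathsf{A}_n$, the real
modules have upper density at most $(1-p)^{\lfloor n/8\rfloor^2}$.
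\end{lemma}

\begin{proof}
Every pair $(k,i)$ with $(n+1)/2\le k,i\le n$ is a position. Hence we can choose
$\lfloor n/8\rfloor^2$ pairwise disjoint blocks of positions
$$D=\{k_0,\ldots,k_0+3\}\times\{i_0,\ldots,i_0+3\}.$$
Let $V_D\subset D$ consist of the twelve positions with $k\le k_0+2$. The full
subquiver on $V_D$ is the same triangle product
$\Gamma=\mathsf{A}_3\boxtimes\mathsf{A}_4$ for every block, and it is wild by
($*$). The vector $g(L(\mathbf c))|_{V_D}$ has entries $c_{k,i}-c_{k+1,i}$, so it
depends only on $\mathbf c|_D$. By Proposition \ref{Prop: wild}, there is an open
cone $\mathcal U\subset\R_{>0}^{16}$, independent of $n$ and $D$, such that
$L(\mathbf c)$ is imaginary whenever $\mathbf c|_D\in\mathcal U$ for some block
$D$.

Let
$$\mathcal{Z}=\{\mathbf c\in\R_{\ge0}^\ell\mid \mathbf c|_D\notin\mathcal U
\text{ for every block }D\}.$$
This set is invariant under positive scaling, and its boundary lies in finitely
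many hyperplanes. The density of its lattice points is therefore the proportion of
the simplex $\sum_x c_x\,\hgt(\beta_x)\le1$ that it occupies. Equivalently, it is
the probability of $\mathcal Z$ when the $c_x$ are independent exponential random
variables with rates $\hgt(\beta_x)$.

The events $\mathbf c|_D\in\mathcal U$ are independent, since the blocks are
disjoint. Each is unchanged if all rates in $D$ are divided by the smallest one,
after which they lie in the interval $[1,4]$. Hence each has probability at least
$$p=\int_{\mathcal U}e^{-4(u_1+\cdots+u_{16})}\,du>0 .$$
Thus $\mathcal Z$ has density at most $(1-p)^{\lfloor n/8\rfloor^2}$, and it
contains the Lusztig data of all real modules.
\end{proof}

To pass to the other classical types, we use the decomposition along a subdiagram
that underlies \cite[\S1.3]{BKOP14}. Let $R$ be any KLR algebra, let $J\subset I$,
and set $\mathsf Q_J^+=\sum_{i\in J}\Z_{\ge0}\alpha_i$. We call an irreducible
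module \emph{$J$-free} if none of its words begins with a letter of $J$.

\begin{lemma}\label{Lem: Levi}
The map $(N,N')\mapsto\hd(N\circ N')$ is a bijection from the set of pairs, where
$N$ is an irreducible $R(\gamma)$-module with $\gamma\in\mathsf Q_J^+$ and $N'$ is
$J$-free, onto the set of irreducible modules. If $\hd(N\circ N')$ is real, then
$N$ is real.
\end{lemma}

\begin{proof}
Let $N'$ be an $R(\delta)$-module. The words of $N\circ N'$ are shuffles of words
of $N$ and $N'$, and an initial segment with letters in $J$ contains no letter
coming from $N'$. Hence every such initial segment has weight at most $\gamma$,
and $\res_{\gamma,\delta}(N\circ N')\simeq N\boxtimes N'$. This irreducible
subspace generates $N\circ N'$, so every proper submodule has zero restriction.
Thus $L=\hd(N\circ N')$ is irreducible and
$\res_{\gamma,\delta}L\simeq N\boxtimes N'$. It follows that $L$ determines
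$\gamma$, $N$ and $N'$.

Conversely, given $L$, choose $\gamma\in\mathsf Q_J^+$ of maximal height such that
$\res_{\gamma,\delta}L\ne0$, and take an irreducible submodule $N\boxtimes N'$ of
this restriction. By maximality, $N'$ is $J$-free. By Frobenius reciprocity, $L$
is a quotient of $N\circ N'$. This proves bijectivity.

Finally, the Mackey filtration \cite[Prop.~2.18]{KL09} of
$\res_{2\gamma,2\delta}(L\circ L)$ has one layer for each decomposition
$2\gamma=\gamma_1+\gamma_2$ into weights of initial segments of words of $L$.
Since $\gamma_1,\gamma_2\le\gamma$, there is just one layer, and
$$\res_{2\gamma,2\delta}(L\circ L)\simeq(N\circ N)\boxtimes(N'\circ N').$$
Moreover, $2\gamma$ is the largest weight in $\mathsf Q_J^+$ of an initial segment
of a word of $L\circ L$. If $L\circ L$ is irreducible, then this restriction is
irreducible by the first part of the proof. Hence so is $N\circ N$.
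\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: classical}]
Set $\vartheta=1-p$ and $\eta=\vartheta^{\lfloor(n-1)/8\rfloor^2}$. We may assume
that $n\ge9$. In each of the four types, $J=\{1,\ldots,n-1\}$ is a subdiagram of
type $\mathsf{A}_{n-1}$. After rescaling the generators and the grading, the
algebras $R(\gamma)$ with $\gamma\in\mathsf Q_J^+$ form the symmetric KLR algebra
of that type. This identification respects convolution products.

Let $a(H)$ be the number of irreducible modules over these algebras of height at
most $H$, and let $a^{\mathrm{re}}(H)$ be the number of real ones. Both are zero
for $H<0$. Fix $\epsilon>0$. By Lemma \ref{Lem: type A}, there is a constant $C$
such that $a^{\mathrm{re}}(H)\le(\eta+\epsilon)a(H)+C$ for all $H$. By Lemma
\ref{Lem: Levi}, the number of all irreducible $R$-modules of height at most $H$
is
$$b(H)=\sum_{N'}a\big(H-\hgt(N')\big),$$
where $N'$ runs over the $J$-free modules. The number of real ones is at most
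$$\sum_{N'}a^{\mathrm{re}}\big(H-\hgt(N')\big)\ \le\
(\eta+\epsilon)\,b(H)+C\cdot\#\{N'\mid\hgt(N')\le H\}.$$

The generating function of all irreducible modules by height is
$\prod_{\beta>0}(1-t^{\hgt(\beta)})^{-1}$. By Lemma \ref{Lem: Levi}, that of the
$J$-free modules is the same product taken over the positive roots outside
$\mathsf Q_J^+$, which has fewer factors. Hence the last term above is $o(b(H))$.
Letting $H\to\infty$ and then $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
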